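\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\e}{\varepsilon}
\newcommand{\Mt}{\widetilde M}
\newcommand{\St}{\widetilde S}
\newcommand{\cc}{\mathfrak c}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arcosh}{arcosh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Hyperbolic metrics with prescribed boundary data]{Hyperbolic three-manifolds with prescribed conformal class and mean curvature of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We look for a hyperbolic metric on a compact three-manifold whose boundary has a given conformal class and a given mean curvature $H$. When the boundary is incompressible and the necessary topological conditions hold, we find a solution for every conformal class and every function $0<H<1$. The case $H\equiv0$ is also solvable, except possibly on interval bundles, and both bounds are sharp. This is a version at finite distance of the Ahlfors--Bers theorem, in which the boundary is not assumed convex. The proof combines degree theory with a blow-up analysis. Its main ingredients are a Bernstein-type theorem for flat manifolds with minimal boundary, hyperbolic Dehn filling, and an asymptotically sharp area estimate as $H\to1$.
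\end{abstract}

\maketitle

\section{Introduction}

A natural form of the uniformization problem on a compact surface $\Sigma$ with boundary asks for a hyperbolic metric, in a given conformal class, whose boundary has prescribed geodesic curvature $h$. If $\tilde g$ is a metric in the class, with curvatures $\tilde K$ and $\tilde h$, then $e^u\tilde g$ has these properties when
\begin{equation}\label{2d}
\begin{cases}
-\Delta u+2\tilde K=-2e^u & \text{in }\Sigma,\\
\partial_\nu u+2\tilde h=2he^{u/2} & \text{on }\partial\Sigma .
\end{cases}
\end{equation}
L\'opez-Soriano, Malchiodi and Ruiz \cite{LMR} studied this problem, allowing also a variable negative Gaussian curvature, and showed that it is governed by the value $h=1$, the curvature of horocycles. If $\chi(\Sigma)<0$, then \eqref{2d} is solvable when $h<1$ and has no solution when $h>1$. Solutions can blow up only where $h\ge1$, and then their area and length may diverge. See \cite{Rup} for constant $h$, and \cite{LRR} for recent results on the disk.

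In dimension three this question has two counterparts. One may prescribe only the scalar curvature inside a conformal class; this was done in \cite{CMR}, where a similar threshold appears. Or one may require, as in \eqref{2d}, that the metric be hyperbolic. In that case the conformal class can be fixed only on the boundary, and the problem reads
\begin{equation}\label{P}
\begin{cases}
\sec_g=-1 & \text{in }M,\\
[\,g|_{\partial M}]=\cc,\quad H_g=H & \text{on }\partial M .
\end{cases}
\end{equation}
Here $M$ is a compact, connected, oriented three-manifold, $\cc$ is a conformal class on $\partial M$, and $H$ is a function on $\partial M$. The mean curvature $H_g$ is the average of the principal curvatures, with the sign for which the boundary of a horoball has $H_g=1$.

Problem \eqref{P} is the three-dimensional case of the boundary value problem for Einstein metrics introduced by Anderson \cite{And08}. He proved that these boundary conditions are elliptic, whereas prescribing the induced metric is not. For this reason they have been adopted in Euclidean gravity, see \cite{Wit} and, in dimension three, \cite{AM}. An and Huang \cite{AH} showed that in dimension three the boundary map is generically a local diffeomorphism, and stability is studied in \cite{Jou}. A degree theory for conformal immersions of prescribed mean curvature in $\R^3$ is developed in \cite{And15}.

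The global results for hyperbolic three-manifolds concern other data, and rely on convexity. The Ahlfors--Bers theorem prescribes the conformal class at infinity of a convex cocompact manifold, see \cite{Mar,Kap}. Labourie \cite{Lab} and Schlenker \cite{Sch} prescribe the metric on a smooth convex boundary, and Dular and Schlenker \cite{DS} prove rigidity for the metric on the boundary of the convex core. Surfaces of constant mean curvature close to $1$ in a given convex cocompact manifold are constructed in \cite{MP,Qui}. We know of no existence result for \eqref{P} with general data.

In this paper we solve \eqref{P} in the whole range between minimal surfaces and horospheres. We assume throughout that
\begin{equation}\label{T}
\begin{gathered}
M\text{ is irreducible and atoroidal, }\partial M\neq\emptyset\text{ is incompressible,}\\
\text{and every component of }\partial M\text{ has genus at least two.}
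\end{gathered}
\end{equation}
Examples are the products $S\times[0,1]$ and all compact hyperbolic manifolds with totally geodesic boundary. All data are smooth.

\begin{theorem}\label{t:exist}
Let $\cc$ be any conformal class and let $0\le H<1$. If $M$ is an interval bundle, assume also that $H\not\equiv0$. Then problem \eqref{P} admits a solution.
\end{theorem}

For $M=S\times[0,1]$ this is a simultaneous uniformization theorem with two boundary surfaces of prescribed mean curvature. If $M$ is not an interval bundle, it shows that every conformal class on $\partial M$ is induced by a hyperbolic metric with minimal boundary.

We deduce Theorem \ref{t:exist} from the next two results. Let $\mathcal D$ be the group of diffeomorphisms of $M$ that fix $\partial M$ pointwise. It acts on the solutions of \eqref{P}.

\begin{theorem}\label{t:comp}
Let $g_n$ solve \eqref{P} with data $(\cc_n,H_n)$, where $H_n>0$. Assume that $(\cc_n,H_n)$ converges smoothly to a pair $(\cc,H)$ as in Theorem \ref{t:exist}. Then there are $\phi_n\in\mathcal D$ such that a subsequence of $\phi_n^*g_n$ converges smoothly to a solution with data $(\cc,H)$.
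\end{theorem}

Compactness is lost as $H\to1$. The area of the boundary then diverges, in analogy with the infinite mass blow-up of \cite{LMR}. We can describe this regime completely.

\begin{theorem}\label{t:one}
For every $\cc$ there is $H_*\in(0,1)$ such that, for each constant $H\in(H_*,1)$, problem \eqref{P} has exactly one solution $g_H$ modulo $\mathcal D$. It has strictly convex boundary and is nondegenerate in the sense of Section \ref{s:map}. As $H\to1$:
\begin{enumerate}
\item $(1-H^2)\,g_H|_{\partial M}$ converges smoothly to the hyperbolic metric in $\cc$;
\item the holonomy of $g_H$ converges, up to conjugation, to that of the convex cocompact manifold with conformal boundary $\cc$.
\end{enumerate}
\end{theorem}

Let us comment on these results and on their proofs.

\begin{enumerate}
\item The hypotheses are sharp, see Section \ref{s:obs}. A positive $H$ cannot be realized if it is at least $1$ on a whole boundary component, and on $S\times[0,1]$ there are conformal classes for which $H\equiv0$ cannot be realized. If the boundary is incompressible, the remaining conditions in \eqref{T} are necessary.

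\item The boundary of a solution is only mean convex. Hence $(M,g)$ is not known to lie in a complete hyperbolic manifold, and its holonomy is not known to be discrete, or a smooth point of the representation variety. The idea of using degree theory is Anderson's \cite{And08,And15}. We apply it to a system which has the relations of $\pi_1(M)$ among its equations, so that no regularity of the space of solutions is needed.

\item On the boundary, the Gauss equation is of Liouville type, and its solutions can concentrate (see \cite{Tar} for this phenomenon). The bubbles are minimal surfaces in $\R^3$ like Enneper's. We exclude them by showing that they cannot bound a flat three-manifold.

\item In the interior, a closed geodesic could shrink while the boundary stays under control. This is ruled out by a topological argument based on Dehn filling.

\item To count the solutions for $H$ close to $1$ we must show that \emph{all} of them have convex boundary. This follows from a lower bound on the area of $\partial M$ which asymptotically matches the upper bound given by the Gauss--Bonnet theorem. We obtain it by the level set method of \cite{Ste,HKK,HKKZ}.

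\item We use the Ahlfors--Bers theorem and do not reprove it. We do not treat compressible boundaries, and we do not know whether uniqueness holds in the whole range $0<H<1$.
\end{enumerate}

The paper is organized as follows. Section \ref{s:obs} contains preliminary facts, the obstructions and an example. In Section \ref{s:map} we derive Theorem \ref{t:exist} from Theorems \ref{t:comp} and \ref{t:one}. The limit problem is studied in Section \ref{s:lim}. Sections \ref{s:bdry} and \ref{s:int} prove Theorem \ref{t:comp}, and Section \ref{s:one} proves Theorem \ref{t:one}. A continuation lemma is left to the Appendix.

\medskip\noindent{\bf Notation.} We write $\sigma$ for the hyperbolic metric in $\cc$ and $I=g|_{\partial M}=e^u\sigma$ for the induced metric. The outer unit normal is $\nu$, and the shape operator $B=\nabla\nu$ has eigenvalues $H\pm k$, with $k\ge0$. Its operator norm is $|B|$, and $E$ is the identity. The letter $S$ denotes a component of $\partial M$. We let $\Mt$ be the universal cover of $M$ and $G=PSL_2(\mathbb C)$. A hyperbolic metric has an orientation preserving developing map $D:\Mt\to\HH$ and a holonomy $\rho:\pi_1(M)\to G$. By \eqref{T}, each component $\St$ of $\partial\Mt$ is the universal cover of some $S$. We pass to subsequences without further mention.

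\section{Obstructions to existence and an example of blow-up}\label{s:obs}

\subsection{Preliminaries}
By the Gauss equation, the curvature of $I$ is $K_I=-(1-H^2)-k^2$. Thus
\begin{equation}\label{gauss}
\Delta_\sigma u+2=2(1-H^2+k^2)e^u,
\end{equation}
\begin{equation}\label{GB}
\int_S(1-H^2+k^2)\,dA_I=-2\pi\chi(S).
\end{equation}

\begin{lemma}\label{l:irr}
If $|H|<1$ on $S$, then $\rho(\pi_1(S))$ fixes no point of $\partial_\infty\HH$.
\end{lemma}

\begin{proof}
Otherwise, let $\beta$ be a Busemann function of the fixed point, so that $\nabla^2\beta=g_{\HH}-d\beta^2$. The pull-back of $d\beta$ descends to $S$, and its divergence is $1+\beta_\nu^2-2H\beta_\nu\ge1-H^2>0$. This is impossible on a closed surface.
\end{proof}

We recall the following facts from \cite[\S\S1, 5, 7]{FHS}. In a compact, orientable, irreducible three-manifold with weakly mean convex boundary, a closed, embedded, two-sided incompressible surface of positive genus is homotopic to an immersion of least area. This immersion is an embedding, unless the surface bounds a twisted interval bundle.

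\begin{lemma}\label{l:band}
Let $g$ be hyperbolic with $H>0$. If $M$ is a twisted interval bundle, replace it by its double cover $S\times[0,1]$. Then each $S$ bounds, together with a minimal surface $S^*$, a region $W\cong S\times[0,1]$. Moreover:
\begin{enumerate}
\item[a)] $\Area(S)\ge\pi|\chi(S)|$.
\item[b)] Let $r$ be the distance to $S$ in $W$. If $H\ge\tanh d$ on $S$, with $d>0$, then $r\ge d$ on $S^*$, and $\Delta r\le-2\tanh(d-r)$ in the barrier sense where $0<r<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S^*$ have least area in the homotopy class of $S$. It is embedded, and it lies in the interior because $H>0$. Disjoint homotopic incompressible surfaces bound a product \cite{Wal}, which gives $W$. Stability, tested with the function $1$, yields $\int_{S^*}k^2\le\Area(S^*)$. By \eqref{GB} applied to $S^*$ we get $\Area(S^*)\ge\pi|\chi(S)|$, and a) follows.

Along a minimizing segment issuing from $S$, the mean curvature $h$ of the parallel surfaces satisfies $h'\ge h^2-1$. Hence $h\ge\tanh(d-r)$, which is the stated bound on $\Delta r$. At a point of $S^*$ closest to $S$, the comparison with the minimal surface $S^*$ gives $h\le 0$. So $r\ge d$ there.
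\end{proof}

\subsection{Obstructions to existence}

\begin{proposition}\label{p:obs}
Problem \eqref{P} has no solution in the following cases:
\begin{enumerate}
\item[a)] $H>0$ on $\partial M$, and $H\ge1$ on some component;
\item[b)] $M=S\times[0,1]$, $H\equiv0$, and $\cc$ is the same class on both copies of $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case a), Lemma \ref{l:band} b) would hold for every $d$. In case b), the maps $D(\cdot,0)$ and $D(\cdot,1)$ are $\rho$-equivariant harmonic immersions of the same Riemann surface. Their distance is a subharmonic function on $S$, hence constant. Since the target has negative curvature and the maps have rank two, this constant is zero. Then $D$ is equivariantly homotopic, relative to the boundary, to a map independent of the last variable. By Stokes' theorem $\Vol(M)=\int_MD^*\mathrm{vol}=0$, which is absurd.
\end{proof}

Suppose only that $\partial M$ is incompressible and that \eqref{P} is solvable with $0\le H<1$. Then $\chi(S)<0$ by \eqref{GB}. A reducing sphere or an incompressible torus would produce a closed minimal surface of nonnegative Euler characteristic \cite{MSY,FHS}, which the Gauss equation forbids. Hence \eqref{T} holds.

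\subsection{An explicit example}
On $S\times[-d_0,d_1]$, the metric $dr^2+\cosh^2r\,\sigma$ solves \eqref{P} with mean curvatures $\tanh d_0$ and $\tanh d_1$. The area of each boundary component is $2\pi|\chi(S)|/(1-H^2)$, which diverges as $H\to1$. When $d_0,d_1\to0$ the manifold collapses to a surface. So Theorem \ref{t:comp} fails at both ends of the range.

\section{Study of the boundary map}\label{s:map}

In this section we prove Theorem \ref{t:exist}, assuming Theorems \ref{t:comp} and \ref{t:one}. By Thurston's hyperbolization theorem \cite{Kap}, we can write $M=(\HH\cup\Omega_\Gamma)/\Gamma$, where $\Gamma$ is a convex cocompact group with domain of discontinuity $\Omega_\Gamma$. We will use Marden's isomorphism theorem \cite{Mar}: a conformal bijection between the domains of discontinuity of two such groups, which induces an isomorphism of the groups, is a M\"obius map.

\begin{lemma}\label{l:lift}
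Every $\phi\in\mathcal D$ has a lift to $\Mt$ which commutes with $\pi_1(M)$ and is the identity on $\partial\Mt$.
\end{lemma}

\begin{proof}
Identify $\partial\Mt$ with $\Omega_\Gamma$, and choose the lift which is the identity on one component. On each component it agrees with an element of $\Gamma$, so it is conformal on $\Omega_\Gamma$. By Marden's theorem, it agrees on $\Omega_\Gamma$ with a M\"obius map, which must be the identity. In particular the induced automorphism of $\Gamma$ is trivial.
\end{proof}

Thus the pair $(\rho,D|_{\partial\Mt})$ depends, up to the action of $G$, only on the class of $g$ modulo $\mathcal D$. We take this pair as the unknown.

Since $\partial M\ne\emptyset$, the manifold $M$ is homotopy equivalent to a finite two-complex with one vertex. This gives a presentation of $\pi_1(M)$ with $a$ generators and $b$ relators, where
\begin{equation}\label{def}
a-b=1-\chi(M)=1-\tfrac12\chi(\partial M).
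\end{equation}
Let $R:G^a\to G^b$ be the map defined by the relators. For each component $S_j$ of $\partial M$, of genus $g_j$, fix a lift $\St_j$ and write the standard generators of its stabilizer as words in the generators of $\pi_1(M)$. This defines $w_j:G^a\to G^{2g_j}$.

The representations of $\pi_1(S_j)$ with no fixed point at infinity have no invariant vector in the Lie algebra of $G$. So they form a smooth submanifold of $G^{2g_j}$, see \cite{Gol}. Let $p_j$ be a smooth retraction of a tubular neighborhood onto this submanifold.

Fix $\alpha\in(0,1)$. Let $\mathcal X$ be the set of pairs $(\rho,f)$, with $f=(f_j)$, such that:
\begin{itemize}
\item $\rho\in G^a$, the point $R(\rho)$ lies in a fixed logarithmic chart around the identity, and $w_j(\rho)$ lies in the domain of $p_j$ for all $j$;
\item $f_j:\St_j\to\HH$ is a $C^{2,\alpha}$ immersion, equivariant with respect to $p_j(w_j(\rho))$;
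\item the orthonormal frame determined by $f_1$ and a fixed tangent vector of $\St_1$ is a fixed frame of $\HH$.
\end{itemize}
The maps $f_j$ are sections of flat $\HH$-bundles, which can be trivialized smoothly and locally in $\rho$. Hence $\mathcal X$ is a Banach manifold. The last condition has codimension six, and it removes the action of $G$.

Let $\mu(f)\in C^{1,\alpha}$ be the Beltrami coefficient, with respect to $\cc$, of the metric induced by $f$. Let $H(f)\in C^\alpha$ be its mean curvature. We define the smooth map
\[
\mathcal F_H(\rho,f)=\big(\log R(\rho),\ \mu(f),\ H(f)-H\big).
\]
By Lemmas \ref{l:irr} and \ref{l:lift}, a solution of \eqref{P} with $|H|<1$ determines a zero of $\mathcal F_H$, which depends only on its class modulo $\mathcal D$. We call the solution \emph{nondegenerate} if $d\mathcal F_H$ is invertible at this zero.

\begin{lemma}\label{l:fred}
At a zero of $\mathcal F_H$ the immersion $f$ is smooth, and $d\mathcal F_H$ is a Fredholm operator of index zero.
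\end{lemma}

\begin{proof}
A conformal immersion with smooth prescribed mean curvature solves a semilinear elliptic system, so it is smooth. For fixed $\rho$, write a variation of $f$ as $df(V)+\varphi\nu$. Up to terms of order zero, which are compact, the variations of $\mu$ and $H$ are $\bar\partial V$ and $-\frac12\Delta\varphi$. The real index of $\bar\partial$ on vector fields is $3\chi(\partial M)$. Taking into account $\rho$, the relators and the normalization, the total index is
\[
3\chi(\partial M)+6a-6b-6,
\]
which vanishes by \eqref{def}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Assume first that $H>0$. Fix a constant $H_0\in(H_*,1)$ and set $H_t=(1-t)H_0+tH$. Let $\mathcal Z$ be the set of pairs $(t,[g])$, where $t\in[0,1]$, $g$ solves \eqref{P} with data $(\cc,H_t)$, and $[g]$ is its class modulo $\mathcal D$. We give $\mathcal Z$ the quotient of the smooth topology.

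The quotient map is open, so $\mathcal Z$ is second countable. It is Hausdorff, because isometries between convergent sequences of metrics have convergent subsequences. By Theorem \ref{t:comp} it is sequentially compact. Hence $\mathcal Z$ is compact and metrizable. We claim that the natural continuous map
\[
j:\mathcal Z\to\{(t,x)\in[0,1]\times\mathcal X:\ \mathcal F_{H_t}(x)=0\}
\]
is a local homeomorphism. This is a form of the Ehresmann--Thurston principle.

Let $(t',\rho',f')$ be a zero close to $j(t,[g])$. Then $\rho'$ is a representation of $\pi_1(M)$, and $f'$ extends equivariantly to $\partial\Mt$. By elliptic estimates, $f'$ is smoothly close to $D|_{\partial\Mt}$. Working with sections of the flat bundle and a cut-off near $\partial M$, we extend $f'$ to a $\rho'$-equivariant map $D':\Mt\to\HH$ close to $D$. This map is a local diffeomorphism, and the pulled-back metric is a solution close to $g$. So $j$ is open.

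Next, let two solutions close to $g$ have the same image under $j$. Their developing maps $D'$, $D''$ are $C^1$-close, with the same holonomy and the same boundary values. Extend $D'$ slightly beyond the boundary. Using its local inverses, $(D')^{-1}\circ D''$ defines a map on $M$ which is $C^1$-close to the identity and fixes $\partial M$ pointwise. It is therefore an element of $\mathcal D$, and it relates the two solutions. So $j$ is locally injective, and the claim is proved.

By Theorem \ref{t:one}, $\mathcal Z$ has exactly one point with $t=0$, and this point is nondegenerate. Lemma \ref{l:cont} in the Appendix gives a point with $t=1$, as desired.

In the general case we solve \eqref{P} with mean curvature $H+1/n$ and apply Theorem \ref{t:comp}.
\end{proof}

\section{Solutions of the limit problem}\label{s:lim}

Blowing up at the boundary leads to flat manifolds with minimal boundary. We recall two classical facts.

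First, a complete, two-sided, stable minimal surface immersed in $\R^3$ is a plane \cite{FCS}. Second, let $F$ be a complete, simply connected minimal surface of finite total curvature. Then its normal has a limit at infinity, which we take to be vertical. The horizontal projection $x'=(x_1,x_2)$ is proper on $F$, and for large $R_0$ it is a connected covering of $\{|x'|\ge R_0\}$ of some degree $m$. The total curvature of $F$ equals $-2\pi(m-1)$; see \cite{JM}.

\begin{theorem}\label{t:bern}
Let $\Omega$ be a connected, complete, flat three-manifold with minimal boundary, admitting a local isometry $D:\Omega\to\R^3$. Let $F$ be a simply connected component of $\partial\Omega$ with finite total curvature. Then $F$ is flat.
\end{theorem}

\begin{proof}
Assume that $F$ is not flat. We distinguish two cases.

\medskip\noindent{\bf Case 1: $\partial\Omega\ne F$.}
We adapt the proof of the strong half-space theorem \cite{HM}; see also \cite{AR}.

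Take a compact exhaustion $K_i$ of $\Omega$, and minimize the area of the surface $F+\partial A$ (mod $2$) among sets $A\subset K_i$ of finite perimeter. The minimizers converge to a surface $\Pi=F+\partial A$ which is locally area minimizing in $\Omega$, and which meets every arc from $F$ to another boundary component. Since $\partial\Omega$ is minimal, it is a barrier. By the regularity theory and the maximum principle, each component of $\Pi$ is a complete, two-sided, stable minimal surface, which is either interior or a component of $\partial\Omega$. Hence $D$ maps it isometrically onto a plane. In particular $F\not\subset\Pi$.

Cut $\Omega$ along $\Pi$ and let $\Omega'$ be the piece containing $F$. Its boundary is minimal and contains a plane $P$. We may assume that $D(P)=\{x_3=0\}$, with $\Omega'$ locally above it. For $x'\in P$, let $\ell(x')\in(0,\infty]$ be the first positive time at which the upward vertical geodesic from $x'$ meets $\partial\Omega'$. The function $\ell$ is lower semicontinuous. Put $a=\inf\ell$.

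If $a=\infty$, then $\Omega'$ is a half-space. If $a<\infty$ is attained, the maximum principle gives $\ell\equiv a$, and $\Omega'$ is a slab. Both are impossible, since $F\subset\partial\Omega'$. So $\ell>a$ everywhere, and we can choose $\delta\in(0,\frac13)$ with $\ell>a+\delta$ on $\{|x'|\le2\}$. For $0<s\le\frac12$ and $|x'|\ge1$, consider the catenoidal graphs
\[
\varphi_s(x')=a+\delta-s\big[\arcosh(|x'|/s)-\arcosh(1/s)\big].
\]
We have $\varphi_{1/2}<a$ for $|x'|\ge2$, so $\ell>\varphi_{1/2}$. The set of $s$ such that $\ell>\varphi_s$ is open, because $\varphi_s<a$ outside a compact set, locally uniformly in $s$.

This set is also closed. At a limit value we have $\ell\ge\varphi_s$, so the catenoid lifts to $\Omega'$. The contact set $\{\ell=\varphi_s\}$ is compact and avoids $\{|x'|=1\}$, and it is open by the maximum principle. Hence it is empty. Letting $s\to0$ we get $\ell\ge a+\delta$ everywhere, against the definition of $a$.

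\medskip\noindent{\bf Case 2: $\partial\Omega=F$.}
Rotate so that the inner normal of $F$ tends to $-e_3$ at infinity. Choose $R_0$ so large that the inner normal points downwards at all points of $F$ over $\{|x'|\ge R_0\}$. Let $\Gamma_0\subset F$ be the closed curve which covers the circle $\{|x'|=R_0\}$ $m$ times.

The downward vertical geodesic from a point of $\Gamma_0$ never meets $F$ again, since it would have to arrive there from outside $\Omega$. So it is defined for all times, and the geodesics from distinct points of $\Gamma_0$ are disjoint. Following them down to a level $x_3=-L$, we obtain a simple closed curve in $\Omega$ which covers the circle
\[
C=\{|x'|=R_0,\ x_3=-L\}
\]
$m$ times. For large $L$, the horizontal disk bounded by $C$ does not meet $D(F)$, because $x'$ is proper on $F$. Since $\Omega$ is complete, $D$ is a covering map over this disk. Thus every lift of $C$ closes after one turn, and $m=1$. The total curvature of $F$ is then zero, a contradiction.
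\end{proof}

\section{Blow-up analysis. Estimates at the boundary}\label{s:bdry}

In this section and the next, $g_n$ is a sequence as in Theorem \ref{t:comp}. We write $I_n=e^{u_n}\sigma_n$, where $\sigma_n\to\sigma$ smoothly. Our goal here is the following.

\begin{proposition}\label{p:bdry}
The functions $u_n$ and the tensors $B_n$ are bounded in $C^m(\partial M)$ for every $m$. There is $w>0$ such that the normal exponential map of $g_n$ embeds $\partial M\times[0,w)$ in $M$ for all $n$.
\end{proposition}

We begin with the information given by the conformal class.

\begin{lemma}\label{l:sys}
The functions $u_n$ are bounded from above, and their mean values on each $S$ are bounded. The $I_n$-lengths of noncontractible closed curves in $\partial M$ are bounded away from zero.
\end{lemma}

\begin{proof}
At a maximum point, \eqref{gauss} gives $e^{u_n}\le(1-\max H_n^2)^{-1}$. By Lemma \ref{l:band} a), $\max_Su_n\ge-C$. Now $\Delta u_n=-2+\mu_n$, where $\mu_n\ge0$ has integral $4\pi|\chi(S)|$. The Green's function $G_n$ of $(S,\sigma_n)$ satisfies $-C\le G_n\le C+C|\log\dist|$. If $\bar u_n$ is the mean value of $u_n$ on $S$, then
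\begin{equation}\label{green}
u_n(x)=\bar u_n-\int_SG_n(x,y)\mu_n(y)\,dy+O(1).
\end{equation}
In particular $\max_S u_n\le\bar u_n+C$, so $\bar u_n$ is bounded.

Let $\Gamma$ be a noncontractible closed curve and $x_0\in\Gamma$. There is $r_0>0$, independent of $\Gamma$ and $n$, such that $\Gamma$ leaves the $\sigma_n$-ball of radius $r_0$ about $x_0$. Send each $r\in[0,r_0]$ to the first point of $\Gamma$ at distance $r$ from $x_0$. The image of the normalized Lebesgue measure is a probability measure $\omega$ on $\Gamma$, with $r_0\,\omega\le ds_{\sigma_n}$. It gives mass at most $2r/r_0$ to any ball of radius $r$, so its logarithmic potential is bounded. By \eqref{green}, $\int u_n\,d\omega\ge-C$. Jensen's inequality now gives
\[
\int_\Gamma e^{u_n/2}\,ds_{\sigma_n}\ge r_0\exp\Big(\frac12\int u_n\,d\omega\Big)\ge c>0.\qedhere
\]
\end{proof}

Set $\Lambda_n=\max\{1,\max|B_n|\}$ and $\hat g_n=\Lambda_n^2g_n$. This metric has curvature $-\Lambda_n^{-2}$, and its shape operator satisfies $|\hat B_n|\le1$. In the next two lemmas all quantities refer to $\hat g_n$.

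\begin{lemma}\label{l:loc}
\begin{enumerate}
\item[a)] All covariant derivatives of $\hat B_n$ are uniformly bounded.
\item[b)] There is a universal $\eta>0$ such that the developing map is injective on every ball of radius $\eta$ in $\Mt$.
\end{enumerate}
\end{lemma}

\begin{proof}
The surfaces $\St$ are complete and simply connected, with curvature in $[-2,0)$. So around each point there is an isothermal chart on the unit disk, whose conformal factor is bounded in $C^{1,\alpha}$. The chart defines a holomorphic map into $(S,\sigma_n)$. By the Schwarz lemma, all derivatives of this map are bounded on a smaller disk, and hence so are those of $H_n$ in the chart. The developing map is conformal in the chart, with mean curvature $H_n/\Lambda_n$, and a) follows from elliptic estimates.

Shortest paths in a Riemannian manifold with boundary are $C^{1,1}$, and their acceleration is bounded by the second fundamental form of the boundary \cite{ABB}. So a shortest path in $\Mt$ develops to a curve of curvature at most $1$. Such a curve cannot be closed if it is short, which proves b).
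\end{proof}

For $y\in\partial\Mt$, let $\iota_n(y)$ be the time up to which the inner normal geodesic from $y$ minimizes the distance to the boundary. Let $\ell_n(y)\ge\iota_n(y)$ be the first time at which it returns to the boundary.

\begin{lemma}\label{l:thin}
Assume that $\iota_n(y_n)\to0$. Then, on every intrinsic disk of fixed radius about $y_n$, the function $\ell_n$ is smooth for large $n$ and tends to zero with all its derivatives. The mean curvature tends to zero at both ends of the corresponding normal segments. Every limit of the boundary surfaces pointed at $y_n$ is a stable minimal surface.
\end{lemma}

\begin{proof}
The focal distance is bounded from below. So, for large $n$, the cut point $p_n$ of $y_n$ has a second nearest boundary point $y_n'$. Let $A_n$, $A_n'$ be the intrinsic disks of a fixed radius $\eta_1\ll\eta$ about $y_n$, $y_n'$. By Lemma \ref{l:loc} b), we can identify the ball of radius $\eta$ about $p_n$ with its developed image.

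The two disks are disjoint. Otherwise $y_n$ and $y_n'$ would lie in one small graph of bounded curvature, and short normal segments from distinct points of such a graph do not meet. Being disjoint, with bounded curvature and with centers at distance $o(1)$, the disks have almost parallel tangent planes at their centers. The broken geodesic $y_np_ny_n'$ touches the boundary only at its ends, so it lies between the disks, and their inner normals point towards each other.

Thus, over the central half of $A_n$, the disk $A_n'$ is the normal graph of a function $v_n>0$, and $v_n(y_n)\to0$. Subtracting the mean curvatures of the two sheets, we obtain
\begin{equation}\label{jac}
L_nv_n=-2(\hat H_n+\hat H_n')\le0 .
\end{equation}
Here $\hat H_n$, $\hat H_n'$ are the mean curvatures at the two ends of the normal segment, and $L_n$ is a linear, uniformly elliptic operator with bounded coefficients. By Lemma \ref{l:loc} a), $v_n$ converges smoothly. Its limit is a nonnegative supersolution which vanishes at the center, so it vanishes identically. Hence $v_n\to0$ smoothly, $\hat H_n+\hat H_n'\to0$, and $L_n$ tends to the Jacobi operator of the limit surface.

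Over the central quarter of $A_n$, the open region between the sheets contains no boundary point. Otherwise, moving from $p_n$ inside this region, we would reach a first such point. The boundary disk through it is disjoint from both sheets. It is therefore a graph trapped between them, and it cuts the broken geodesic $y_np_ny_n'$, which is impossible. So $\ell_n=v_n$ there.

In particular $\iota_n\to0$ uniformly on the central quarter, and we can repeat the argument from any of its points. Finitely many steps cover a disk of any fixed radius. On that disk $\ell_n$ is a positive solution of \eqref{jac}, so the principal Dirichlet eigenvalue of $-L_n$ on smaller disks is nonnegative. Stability follows in the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bdry}]
Suppose that $\Lambda_n\to\infty$, and choose $x_n\in\St$ with $|\hat B_n(x_n)|=1$. By Lemma \ref{l:loc} a), the developed surfaces $\St$, pointed at $x_n$, converge to a complete minimal surface $F$ in $\R^3$, which is not flat. It is simply connected, being a limit of Hadamard surfaces. By Lemma \ref{l:sys}, any intrinsic disk of fixed rescaled radius about $x_n$ embeds in $S$ for large $n$. Hence, by \eqref{GB}, $F$ has finite total curvature.

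We claim that $\iota_n$ is bounded away from zero within any bounded distance of $x_n$. If not, Lemma \ref{l:thin} applies at points $y_n$ whose distance to $x_n$ is bounded. The normal segments over the intrinsic disk of radius $R$ about $y_n$ fill a thin region. A path from $y_n$ can leave this region only through its lateral side, and must then have length at least $R/2$. For large $R$ the region thus contains $x_n$, which lies on one of its two faces. So $\iota_n(x_n)\to0$, and $F$ is stable by Lemma \ref{l:thin}. This contradicts the fact that $F$ is not flat.

By the claim and Lemma \ref{l:loc}, the pointed manifolds $(\Mt,\hat g_n,x_n)$ have uniformly bounded geometry on bounded sets, up to the boundary. They converge to a complete flat manifold $\Omega$ with minimal boundary, and the developing maps converge to a local isometry into $\R^3$. As $F$ is a component of $\partial\Omega$, this contradicts Theorem \ref{t:bern}.

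Therefore $\Lambda_n$ is bounded. By \eqref{gauss} and Lemma \ref{l:sys}, $u_n$ is bounded in $C^{1,\alpha}$. The higher order bounds follow from Lemma \ref{l:loc} a) and \eqref{gauss}.

Finally, suppose that $\iota_n(y_n)\to0$ for some $y_n\in\St$. The diameter of $S$ is bounded, so the conclusion of Lemma \ref{l:thin} holds on all of $\St$. The normal segments then fill an open and closed subset of $\Mt$. It follows that $\partial\Mt$ has just two components and that $H\equiv0$. Moreover $\pi_1(S)$ has index at most two in $\pi_1(M)$, so $M$ is an interval bundle \cite[Chapter 10]{Hem}. This case is excluded by hypothesis. Hence $\iota_n$ is bounded away from zero, which gives the collar.
\end{proof}

\section{Blow-up in the interior}\label{s:int}

By Proposition \ref{p:bdry}, we may assume that the metrics $g_n$ converge smoothly on a fixed collar, parametrized by their normal exponential maps. It remains to control the rest of $M$.

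\begin{lemma}\label{l:vol}
The volumes $\Vol(M,g_n)$ are bounded.
\end{lemma}

\begin{proof}
Fix a smooth triangulation of $M$. Let $s_n:\Mt\to\HH$ be the equivariant map which agrees with the developing map $D_n$ at the vertices and is straight on each simplex; we use barycentric coordinates in the hyperboloid model. Let $\Theta_n$ be the geodesic homotopy from $D_n$ to $s_n$. By Stokes' theorem,
\[
\Vol(M,g_n)=\int_MD_n^*\mathrm{vol}\le\Big|\int_Ms_n^*\mathrm{vol}\Big|+\Big|\int_{\partial M\times[0,1]}\Theta_n^*\mathrm{vol}\Big| .
\]
The first term is bounded because geodesic tetrahedra have bounded volume. Since $I_n\le C\sigma$, the maps $D_n$ and $s_n$ are uniformly Lipschitz on $\partial\Mt$, and at bounded distance from each other there. So the second term is bounded too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comp}] We divide the argument into three steps.

\medskip\noindent{\bf Step 1: the geometric limit.}
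The collar does not collapse and the curvature is bounded. Hence there are no arbitrarily short noncontractible loops within distance $1$ of $\partial M$, and for small $\e_0$ the $\e_0$-thin part of $(M,g_n)$ stays at distance at least $1$ from $\partial M$.

The Margulis lemma and the description of the thin part are local. They involve only deck transformations which move a point by a small amount, and by Lemma \ref{l:loc} b) these act as isometries on a ball of $\HH$ of fixed radius. As $M$ is compact and orientable, each component of the thin part is therefore a solid tube around a short closed geodesic. By Lemma \ref{l:vol} the number of tubes is bounded, and their complement, which is connected, has bounded diameter.

As in the J{\o}rgensen--Thurston theorem \cite[Chapter 5]{Thu}, the manifolds $(M,g_n)$ converge to a complete hyperbolic manifold $N$ of finite volume, with $\partial N=\partial M$. It has $m\ge0$ cusps, one for each tube whose core length tends to zero. Let $N_0$ be obtained by truncating the cusps. For large $n$, $M$ is diffeomorphic to a Dehn filling $N_0(\gamma_n^1,\dots,\gamma_n^m)$, by a map which is the identity on $\partial M$. The length of each slope $\gamma_n^i$ tends to infinity, as it is the meridian of a tube of diverging radius.

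If $m=0$, the convergence is realized by diffeomorphisms $N\to M$ equal to the identity on the boundary, and the theorem follows. So we assume that $m\ge1$ and seek a contradiction.

\medskip\noindent{\bf Step 2: the topology of $N_0$.}
A sphere in $N_0$ bounds a ball in $M$. This ball contains no tube, since the cores have nontrivial holonomy. So $N_0$ is irreducible. The surface $\partial M$ is incompressible in $N_0$, because it is so in $M$. The cusp tori are incompressible, because the holonomy of $N$ is injective on their fundamental groups.

We claim that an incompressible torus $T\subset N_0$ is parallel to a cusp torus. In each cusp the metric is $dt^2+f(t)^2g_{\mathrm{flat}}$, with $f=e^{-t}$. Modify $f$ so that it is positive, satisfies $f'<0<f''$ up to some $t_0$, and is constant afterwards. Truncating beyond $t_0$, we get a metric on $N_0$ with weakly mean convex boundary. Its sectional curvatures are negative, except in flat collars of the cusp tori. By \cite{FHS}, $T$ is homotopic to an immersed minimal torus. The Gauss equation and the Gauss--Bonnet theorem force this torus to lie in a flat collar. The claim follows from \cite{Wal}.

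\medskip\noindent{\bf Step 3: conclusion.}
In every genus $\ge2$ there is a compact hyperbolic three-manifold with connected totally geodesic boundary \cite{Fuj}. Let $Y$ be a disjoint union of such manifolds, and fix an identification of $\partial Y$ with $\partial M$. The manifold $Y$ is irreducible, atoroidal and acylindrical, and it has incompressible boundary.

Then $X=N_0\cup Y$ is irreducible, with incompressible toral boundary. An incompressible torus in $X$ can be isotoped off $Y$, since $Y$ contains no essential annulus or torus. By Step 2 it is boundary parallel. Moreover $X$ is not Seifert fibered, as it has nonempty boundary and contains a closed incompressible surface of genus at least two. By the hyperbolization theorem, the interior of $X$ has a complete hyperbolic metric of finite volume.

By Thurston's Dehn filling theorem \cite[Chapters 5, 6]{Thu}, the manifolds $X(\gamma_n^1,\dots,\gamma_n^m)$ are hyperbolic for large $n$. Their volumes are strictly smaller than $\Vol(X)$ and converge to it. But all these manifolds are diffeomorphic to $M\cup Y$, so they have the same volume by Mostow rigidity. This is the desired contradiction.
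\end{proof}

\section{Blow-up with unbounded area}\label{s:one}

We now prove Theorem \ref{t:one}. The class $\cc$ is fixed, and $H=\tanh d$ is a constant, with $d\to\infty$. We first show that every solution becomes umbilic, and then we apply the implicit function theorem at infinity.

\begin{proposition}\label{p:area}
Let $\Phi(s)=\int_0^se^{3t}\cosh^{-2}t\,dt$. Every solution with $H=\tanh d$ satisfies
\begin{equation}\label{area}
(1-H)\Area(S)\ge\pi|\chi(S)|\,\frac{\Phi(d)}{\Phi'(d)} .
\end{equation}
Consequently $\int_{\partial M}k^2\,dA_I\to0$ as $H\to1$, uniformly over all solutions.
\end{proposition}

\begin{proof}
Let $W$ be the region given by Lemma \ref{l:band}. By \cite{HKK} and \cite[\S2]{HKKZ}, there is $\varphi\in C^{2,\alpha}(W)$ with
\[
\Delta\varphi=3|\nabla\varphi|,\qquad\varphi=1\text{ on }S,\qquad\varphi=0\text{ on }S^*,
\]
and its level sets $\Sigma_t$ are regular for almost every $t$. Where $\nabla\varphi\neq0$, the formulas of Bochner and Gauss give
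\[
\operatorname{div}\big(\nabla|\nabla\varphi|-\nabla\varphi\big)=\frac{\big|\nabla^2\varphi-|\nabla\varphi|g\big|^2}{2|\nabla\varphi|}-K_{\Sigma_t}|\nabla\varphi| .
\]
The integrated form of this identity, which is proved in the same references also in the presence of critical points, is
\begin{equation}\label{stern}
\int_S(1-H)|\nabla\varphi|-\int_{S^*}|\nabla\varphi|\ge-\pi\int_0^1\chi(\Sigma_t)\,dt .
\end{equation}
A regular level set has no spherical component. Indeed, such a component would bound a ball, where $\varphi$ would be constant by the maximum principle. Since $\Sigma_t$ is homologous to $S$ in $W\cong S\times[0,1]$, one of its components projects to $S$ with nonzero degree. Hence $\chi(\Sigma_t)\le\chi(S)$, and the right-hand side of \eqref{stern} is at least $\pi|\chi(S)|$.

We now estimate $|\nabla\varphi|$ on $S$. Let $\psi=\Phi(d-r)/\Phi(d)$ on $\{r\le d\}$. We have $\Phi''(s)=(3-2\tanh s)\Phi'(s)$, so Lemma \ref{l:band} b) shows that $\Delta\psi\ge3|\nabla\psi|$ in the barrier sense. Also $\psi=\varphi$ on $S$, and $\psi=0\le\varphi$ where $r=d$. By the maximum principle $\psi\le\varphi\le1$. Hence $|\nabla\varphi|\le\Phi'(d)/\Phi(d)$ on $S$, and \eqref{area} follows.

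Since $\Phi'(s)\sim4e^s$, the quotient $\Phi(d)/\Phi'(d)$ tends to $1$. Multiplying \eqref{area} by $1+H$, we obtain $(1-H^2)\Area(S)\ge2\pi|\chi(S)|-o(1)$. The last assertion now follows from \eqref{GB}.
\end{proof}

\begin{lemma}\label{l:umb}
As $H\to1$, we have $(1-H^2)I\to\sigma$ and $B\to E$ smoothly, uniformly over all solutions.
\end{lemma}

\begin{proof}
As $H$ is constant, the Codazzi equation says that the traceless second fundamental form is the real part of a holomorphic quadratic differential $q$. We normalize the norm so that $k=|q|_\sigma e^{-u}$. Put $\e^2=1-H^2$ and $v=u+2\log\e$. Then \eqref{gauss} becomes
\begin{equation}\label{v}
\Delta_\sigma v=2(e^v-1)+2|\e q|_\sigma^2e^{-v}.
\end{equation}
The maximum principle gives $v\le0$. By Proposition \ref{p:area},
\[
\int_{\partial M}(1-e^v)\,dA_\sigma=\int_{\partial M}|\e q|_\sigma^2e^{-v}\,dA_\sigma=\int_{\partial M}k^2\,dA_I\to0 .
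\]
So $\e q\to0$ in $L^2$, and hence smoothly, since $q$ is holomorphic. Moreover $v\to0$ in measure and $\Delta v\to0$ in $L^1$. The Brezis--Merle inequality \cite{BM} then bounds $e^{-v}$ in $L^2$. Going back to \eqref{v}, we get $\Delta v\to0$ in $L^2$, and by elliptic estimates $v\to0$ smoothly. Finally, $B-HE=\e\,e^{-v}\sigma^{-1}\mathrm{Re}(\e q)\to0$.
\end{proof}

In particular, for $H$ close to $1$ all solutions have strictly convex boundary. We recall how such metrics are described by their data at infinity; see \cite{Eps,KS}.

Let $\mathcal T$ be the Teichm\"uller space of $\partial M$, and let $\tau_0$ be the class of $\cc$. By the Ahlfors--Bers theorem, each $\tau\in\mathcal T$ is the conformal boundary of a unique marked convex cocompact structure $N_\tau$ on the interior of $M$. Its holonomy and its projective structure at infinity depend smoothly on $\tau$. For $\tau$ near $\tau_0$, choose a smooth family of hyperbolic metrics $\sigma_\tau$ representing $\tau$, with $\sigma_{\tau_0}=\sigma$.

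A conformal metric $\gamma=e^\varphi\sigma_\tau$ at infinity determines a symmetric tensor $P(\gamma)$, with $\tr_\gamma P(\gamma)=-2K_\gamma$ and
\[
P(e^\varphi\sigma_\tau)=P(\sigma_\tau)+\nabla^2\varphi-\tfrac12d\varphi\otimes d\varphi+\tfrac14|d\varphi|^2\sigma_\tau .
\]
Here $P(\sigma_\tau)$ is smooth and depends smoothly on $\tau$. Write $b=\gamma^{-1}P(\gamma)$. For small $\lambda>0$, the Epstein surface of the metric $\gamma/\lambda$ is embedded and convex, and it bounds a copy of $M$ in $N_\tau$. Its induced metric and shape operator are
\begin{equation}\label{eps}
I=\frac1{4\lambda}\,\gamma\big((E+\lambda b)\cdot,(E+\lambda b)\cdot\big),\qquad B=(E+\lambda b)^{-1}(E-\lambda b).
\end{equation}
Conversely, a hyperbolic metric on $M$ with convex boundary extends by the normal flow to some $N_\tau$. Its boundary is then the Epstein surface of the metric $I((E+B)\cdot,(E+B)\cdot)$.

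\begin{proof}[Proof of Theorem \ref{t:one}]
\noindent{\bf Step 1: existence and uniqueness.}
Set $\lambda=(1-H)/2$, and let $[\,\cdot\,]$ denote the class of a metric in $\mathcal T$. By \eqref{eps}, the Epstein surface has class $\tau_0$ and mean curvature $H$ exactly when $\Psi(\tau,\varphi,\lambda)=(\tau_0,1)$, where
\[
\Psi(\tau,\varphi,\lambda)=\left(\big[\gamma\big((E+\lambda b)\cdot,(E+\lambda b)\cdot\big)\big],\ \frac{-K_\gamma+\lambda\det b}{\det(E+\lambda b)}\right).
\]
The class in $\mathcal T$ depends holomorphically on the Beltrami coefficient in $L^\infty$. So $\Psi$ is a smooth map from a neighborhood of $(\tau_0,0,0)$ in $\mathcal T\times C^{2,\alpha}\times\R$ to $\mathcal T\times C^\alpha$. At $\lambda=0$ it equals $(\tau,-K_\gamma)$, and its differential in $(\tau,\varphi)$ at $(\tau_0,0)$ is
\[
(\dot\tau,\dot\varphi)\mapsto\big(\dot\tau,\ \tfrac12\Delta_\sigma\dot\varphi-\dot\varphi\big),
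\]
which is invertible. Hence for small $\lambda$ there is a unique solution $(\tau_\lambda,\varphi_\lambda)$ near $(\tau_0,0)$, and $d_{(\tau,\varphi)}\Psi$ is invertible there. The function $\varphi_\lambda$ is smooth by elliptic regularity. After composing with a diffeomorphism isotopic to the identity, the region bounded by the Epstein surface gives a solution of \eqref{P}.

Conversely, let $g$ be any solution, with $H$ close to $1$. By Lemma \ref{l:umb}, the metric $\lambda I((E+B)\cdot,(E+B)\cdot)$ is smoothly close to $\sigma$. So it can be written as $\psi^*(e^\varphi\sigma_\tau)$, where $\psi$ is a diffeomorphism close to the identity and $(\tau,\varphi)$ is close to $(\tau_0,0)$. Therefore $(\tau,\varphi)=(\tau_\lambda,\varphi_\lambda)$.

Any two solutions are thus isometric, by a map whose restriction to $\partial M$ preserves $\cc$ and is isotopic to the identity. This restriction is the identity, so the map belongs to $\mathcal D$. This proves uniqueness. Assertion (1) is contained in Lemma \ref{l:umb}, and (2) holds because $\tau_\lambda\to\tau_0$.

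\medskip\noindent{\bf Step 2: the relators are regular.}
Let $\rho$ be the holonomy of $g_H$, and let $\mathfrak g$ be the adjoint flat bundle. By the Matsushima--Murakami formula \cite{MM}, the Hodge Laplacian on $\mathfrak g$-valued $1$-forms of the complete manifold $N_{\tau_\lambda}$ has a positive lower bound. So every closed form with compact support is exact, and the map
\[
H^1(M,\partial M;\mathfrak g)\to H^1(M;\mathfrak g)
\]
vanishes. This map is also injective, since $H^0(\partial M;\mathfrak g)=0$ by Lemma \ref{l:irr}. By Poincar\'e duality, $H^2(M;\mathfrak g)=0$. This group is the cokernel of $dR$, so $R$ is a submersion at $\rho$.

\medskip\noindent{\bf Step 3: nondegeneracy.}
Let $(\dot\rho,\dot f)$ be in the kernel of $d\mathcal F_H$. By elliptic regularity $\dot f$ is smooth. By Step 2, $(\dot\rho,\dot f)$ is tangent to a smooth curve $(\rho_s,f_s)$ in $\mathcal X$, where the $\rho_s$ are representations and the $f_s$ are smooth. As in Section \ref{s:map}, this curve comes from hyperbolic metrics on $M$, which have convex boundary for small $s$.

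Keeping $\lambda$ fixed, let $(\tau_s,\varphi_s)$ be their data at infinity. The conformal class and the mean curvature are stationary at $s=0$, and $H$ is constant. Hence $\frac{d}{ds}\Psi(\tau_s,\varphi_s,\lambda)=0$ at $s=0$, and so $\dot\tau=0$ and $\dot\varphi=0$.

The pair $(\rho_s,f_s)$ is a smooth function of $(\tau_s,\varphi_s)$, up to an isometry of $\HH$ and a reparametrization of $\partial M$. Therefore $(\dot\rho,\dot f)$ is the sum of an infinitesimal isometry and a vector field $V$ on $\partial M$. The condition $\dot\mu=0$ gives $\bar\partial V=0$, so $V=0$. The normalization in the definition of $\mathcal X$ then shows that the isometry is zero too. Thus $d\mathcal F_H$ is injective, and it is invertible by Lemma \ref{l:fred}.
\end{proof}

\section{Appendix: a continuation lemma}

The map $j$ of Section \ref{s:map} is not known to be injective or surjective. For this reason we need the following variant of the homotopy invariance of the degree.

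\begin{lemma}\label{l:cont}
Let $\mathcal X$ be a metrizable Banach manifold, and let $\mathcal F$ be a smooth map from $\mathcal Y=[0,1]\times\mathcal X$ to a Banach space. Assume that $d_x\mathcal F$ is Fredholm of index zero on $\mathcal F^{-1}(0)$. Let $\mathcal Z$ be a compact metric space and $j:\mathcal Z\to\mathcal F^{-1}(0)$ a local homeomorphism. Assume that exactly one point of $\mathcal Z$ lies over $t=0$, and that $d_x\mathcal F$ is invertible at its image. Then some point of $\mathcal Z$ lies over $t=1$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ such that $j(z)\ne j(z')$ whenever $0<d(z,z')\le3\eta$. By compactness there is $\delta>0$ with the following two properties:
\begin{enumerate}
\item[(i)] if $d(z,z')\le3\eta$ and $d(j(z),j(z'))<2\delta$, then $d(z,z')<\eta$;
\item[(ii)] each zero of $\mathcal F$ at distance less than $\delta$ from $j(z)$ equals $j(z')$ for some $z'$ with $d(z,z')<\eta$.
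\end{enumerate}
Consider the pairs $(z,y)\in\mathcal Z\times\mathcal Y$ with $d(j(z),y)<\delta$, and identify $(z,y)$ with $(z',y)$ when $d(z,z')<\eta$. By (i) this is an equivalence relation. The quotient $\mathcal Y'$ is a Hausdorff Banach manifold, with charts $\{z\}\times B(j(z),\delta)$, and the projection $\mathcal Y'\to\mathcal Y$ is a local diffeomorphism. By (ii), the zero set of $\mathcal F$ on $\mathcal Y'$ is a copy of $\mathcal Z$.

Fredholm maps are locally proper. So $\mathcal F$ is Fredholm and proper on a closed neighborhood $\mathcal U$ of this compact set, and it omits small values on the frontier of $\mathcal U$. By the Sard--Smale theorem \cite{Sma}, there are values $\xi_n\to0$ whose preimages in $\mathcal U$ are compact one-manifolds, with boundary contained in $\{t=0\}\cup\{t=1\}$. For large $n$ each of them has exactly one boundary point with $t=0$. Hence it has one with $t=1$, and we conclude by properness.
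\end{proof}

\end{document}
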